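\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\type}{\mathit{type}}
\newcommand{\rem}{\mathit{rem}}
\newcommand{\Mk}{\mathcal{M}}
\newcommand{\Cn}{\mathcal{K}}
\newcommand{\Tl}{\mathcal{T}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\mn}{\mathsf{min}}
\newcommand{\mx}{\mathsf{max}}

\begin{document}

\begin{frontmatter}

\title{Fusion Grammars: NEXPTIME-Completeness of Membership\\ and a Fagin-Type Theorem}
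\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of membership for fusion grammars and compare their expressive power with NP. First, we prove that the membership problem is NEXPTIME-complete for arbitrary fusion grammars, with no restriction on markers, connectors or disconnections, and that the language of every fixed grammar is recognised in nondeterministic time $n^{O(\log n)}$. The upper bounds come from a compression theorem: any derivation can be replaced by one that has a short straight-line program. Its proof uses invariants of the general linear Lie superalgebra and a Fourier positivity argument.

Secondly, we prove an analogue of Fagin's theorem. On ordered structures, fusion grammars that use polynomially many markers and connectors define exactly the classes in NP.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec_intro}

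A fusion grammar \cite{KKL17} builds hypergraphs from arbitrarily many copies of finitely many connected pieces. Two hyperedges with complementary labels may be \emph{fused}: both disappear, and their attachment vertices are identified position by position. The operation imitates the hybridisation of DNA strands. The generated hypergraphs are those connected components of the outcome that carry a \emph{marker} and no fusion label, with markers and auxiliary \emph{connectors} erased. Fusion grammars extend hyperedge replacement grammars. They are much harder to analyse, because a hypergraph reveals neither the size nor the shape of its derivation.

Pshenitsyn \cite{Psh23} proved that membership is in NEXPTIME for grammars without markers and connectors, and that it stays decidable if their number is limited by a given computable function. He also proved that the problem is EXPTIME-hard \cite{Psh25}. These papers give no upper bound for arbitrary grammars and no better bound for a fixed language. The former raises the questions of whether NEXPTIME can be lowered, whether a fusion grammar can generate a language harder than NP, such as a PSPACE-complete one, and whether fusion languages have a logical description. We establish the following results.
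\begin{enumerate}
	\item Membership for arbitrary fusion grammars is NEXPTIME-complete. It is hard already without markers and connectors (Sections \ref{ssec_programs}, \ref{ssec_hardness}).
	\item Every fusion language belongs to $\mathrm{NTIME}(n^{O(\log n)})$. In particular, none is PSPACE-hard unless all of PSPACE can be decided in nondeterministic quasi-polynomial time (Section \ref{ssec_programs}).
	\item If polynomially many markers and connectors are used, the language is in NP (Section \ref{ssec_np}).
	\item Conversely, such grammars define every NP class of ordered structures (Section \ref{ssec_capture}). By Fagin's theorem \cite{Fagin74}, on these structures they are exactly as expressive as existential second-order logic.
\end{enumerate}
Thus, on ordered structures, unrestricted fusion grammars lie between NP and $\mathrm{NTIME}(n^{O(\log n)})$. We do not close this last gap.

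The obstacle to upper bounds is that every vertex of the target hypergraph imposes a connectivity condition on the derivation, and one fusion affects many of these conditions at once. The closest work on such conditions is that of Je\.z, Michaliszyn and Witkowski \cite{JMW26}, who place finite satisfiability of two-variable logic with many successor relations in 2EXPSPACE. They count with signs so that cycles cancel, and then derive a recurrence. We also let cycles cancel, in the language of super vector spaces (cf.\ \cite{BCKN15,RS18}), but we use the resulting linear relations to construct a compressed witness.

Several other ingredients have known ancestors. Vertex colourings and evidence paths come from \cite{Psh23}. Lemma \ref{lem_few} adapts the support bounds of \cite{ES06,FSS14}. The bisection lemma plays the part that the Steinitz lemma plays in integer programming \cite{EW20}. Its analytic half is in the spirit of Fourier methods in discrepancy theory \cite{HR19}. Its algebraic half uses typical modules \cite{Kac78} and a chain of ideals familiar from Deligne categories \cite{Cou18}.

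The remaining sections are as follows.
\begin{itemize}
	\item Section \ref{sec_prelim} recalls hypergraphs and fusion grammars.
	\item Section \ref{sec_upper} states the complexity results (Theorems \ref{th_uniform} and \ref{th_fixed}) and derives the upper bounds from the compression theorem (Theorem \ref{th_compression}).
	\item Section \ref{sec_power} proves NEXPTIME-hardness and the characterisation of NP (Theorem \ref{th_capture}).
	\item Section \ref{sec_discussion} discusses what remains open.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

We follow the definitions of \cite{Psh23}. Logarithms are binary. A \emph{family} is a finite collection in which repetitions are allowed.

\subsection{Hypergraphs}

\begin{definition}
	Every label $a$ has a positive integer $\type(a)$. A \emph{hypergraph} $H$ has finite sets $V_H$ of vertices and $E_H$ of hyperedges. Each hyperedge has a label $a$ and an \emph{attachment}, which is a word of $\type(a)$ vertices.
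\end{definition}

\begin{enumerate}
	\item We write $a(v_1,\dotsc,v_r)$ for a hyperedge with label $a$ and attachment $v_1\dotsc v_r$. Its \emph{positions} are $1,\dotsc,r$.
	\item The size of $H$ is $|H|=|V_H|+|E_H|$. In algorithmic problems, attachments are listed explicitly.
	\item Connected components are understood as usual, vertices attached to a common hyperedge being adjacent.
	\item $\rem_A(H)$ is obtained from $H$ by deleting the hyperedges with labels in $A$.
\end{enumerate}

\subsection{Fusion Grammars}

\begin{definition}
	A \emph{fusion grammar} $FG=(Z,F,T,\Mk,\Cn)$ has disjoint finite alphabets of fusion labels $F$, terminal labels $T$, markers $\Mk$ and connectors $\Cn$. Each $A\in F$ has a \emph{complement} $\overline{A}$ of the same type. The \emph{start hypergraph} $Z$ is labelled by all these symbols.
\end{definition}

\begin{enumerate}
	\item \emph{Fusing} $A(u_1,\dotsc,u_r)$ with $\overline{A}(v_1,\dotsc,v_r)$ deletes both hyperedges and identifies $u_i$ with $v_i$ for every $i$. A \emph{derivation} starts from $Z$. Each step either performs a fusion or replaces every connected component by some number of its copies.
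	\item $L(FG)$ consists, up to isomorphism, of the hypergraphs $X=\rem_{\Mk\cup\Cn}(Y)$, where $Y$ is a connected component of a derivable hypergraph, has labels in $T\cup\Mk\cup\Cn$ and contains a marker.
	\item A grammar $(Z,F,T)$ \emph{without markers and connectors} generates all the connected components of derivable hypergraphs that are labelled in $T$.
	\item A \emph{bounded} fusion grammar comes with computable functions $f_\Mk,f_\Cn$ and admits only those $Y$ that have at most $f_\Mk(|X|)$ markers and $f_\Cn(|X|)$ connectors. We call it \emph{polynomially bounded} if both functions are polynomials.
\end{enumerate}

\begin{remark}\label{rem_free}
	A grammar without markers and connectors is equivalent to a bounded one with $f_\Mk=1$ and $f_\Cn=0$. For each component $C$ of $Z$ and each vertex $v$ of $C$, add to $Z$ a copy of $C$ with a marker of type $1$ attached to $v$.
\end{remark}

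\begin{proposition}[normal form {\cite[Proposition 1]{Psh23}}, after \cite{KKL17}]\label{prop_nf}
	A hypergraph $Y$ is a connected component of a derivable hypergraph if and only if it is a connected component of the result of fusing a set $P$ of disjoint pairs of hyperedges in a disjoint union $Z'$ of copies of components of $Z$.
\end{proposition}

All derivations below are in this form. The \emph{identification graph} of a derivation has the vertex set $V_{Z'}$. For each pair in $P$ and each position $i$, it has an edge between the two $i$-th attachment vertices. Its connected components are the vertices of the resulting hypergraph.

\section{Complexity Results}\label{sec_upper}

\begin{problem}[MEM]
	\leavevmode\\
	\textit{Input.} A fusion grammar $FG=(Z,F,T,\Mk,\Cn)$ and a hypergraph $X$ labelled in $T$.\\
	\textit{Question.} Is $X$ in $L(FG)$?
\end{problem}

\begin{theorem}\label{th_uniform}
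	MEM is NEXPTIME-complete. Hardness holds for grammars without markers and connectors and for a fixed $X$ with one hyperedge.
\end{theorem}

\begin{theorem}\label{th_fixed}
	\leavevmode
	\begin{enumerate}
		\item For every fusion grammar, $L(FG)\in\mathrm{NTIME}(n^{O(\log n)})$. Each member of size $n$ has a derivation that uses $2^{n^{O(1)}}$ copies of components of $Z$.
		\item The language of a polynomially bounded fusion grammar is in NP. This includes grammars without markers and connectors.
	\end{enumerate}
\end{theorem}

The method of \cite{Psh23} colours each vertex of $Z'$ by the vertex of $X$ that it should become, and then counts labels. Colours keep different vertices of $X$ apart, but they do not force vertices of one colour to be identified. With an unknown number of markers and connectors, an unknown number of such identifications must be enforced. We shall express all of them by a single acyclicity condition.

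\subsection{Tiles and Gluings}

\begin{definition}
	A \emph{signature} is a finite set of \emph{sorts}. A sort $\sigma$ has $r(\sigma)\ge 0$ \emph{wires}, each of which is \emph{forward} or \emph{backward}. The \emph{weight} of the signature is $N=\sum_\sigma 2^{r(\sigma)}$.

	A \emph{port} has a sort and a sign. At a positive port, the forward wires are \emph{outputs} and the backward wires are \emph{inputs}. At a negative port, it is the other way round.

	A \emph{tile} $t$ is a finite set of ports with a \emph{transfer map}, which sends each input of $t$ either to an output of $t$ or to a symbol $\bot$. The number of ports is the \emph{degree} $\deg t$.
\end{definition}

\begin{definition}
	A \emph{gluing} of a family of tiles is a set of disjoint pairs, each made of a positive and a negative port of the same sort, possibly of the same tile. Within a pair, each output is joined to the input on the same wire. The gluing is \emph{complete} if all ports are paired. It is \emph{acyclic} if alternately following transfer maps and joins never returns to the starting input. A family is \emph{solvable} if it has a complete acyclic gluing.

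	An acyclic gluing \emph{produces} a new tile. Its ports are the unpaired ports, and its transfer map follows an input until it reaches $\bot$ or an output of an unpaired port.
\end{definition}

\begin{example}
	Take one sort with two forward wires. Let $t$ and $Q$ each have one positive and one negative port. Let $t$ send input $1$ to output $2$ and input $2$ to output $1$. Let $Q$ send input $1$ to output $1$ and input $2$ to $\bot$. The family made of $Q$ and $m$ copies of $t$ always has a complete gluing, but it is solvable only for odd $m$. So counting ports is not enough.
\end{example}

\begin{remark}\label{rem_stages}
	Gluing can be done in stages. If a family becomes solvable when a subfamily is replaced by a tile that it produces, then the original family is solvable. Conversely, given a complete acyclic gluing, any subfamily can be replaced by the tile produced by its internal pairs, and the family stays solvable. In particular, for any member $t$ of a solvable family, the other members produce a tile $Q'$ such that $\deg Q'\le\deg t$ and $\{t,Q'\}$ is solvable.
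\end{remark}

\begin{definition}
	A \emph{program} over a set $\Tl$ of tiles is a sequence of steps, each defining a tile. A step either names a tile of $\Tl$, or lists copies of previously defined tiles together with an acyclic gluing of them. The last tile is the \emph{result}. The \emph{size} of the program is the total number of steps, listed tiles and their ports.
\end{definition}

A program can be checked and evaluated in time polynomial in its size, the signature and $\Tl$. Its result is produced by a family of tiles from $\Tl$, which may be exponentially larger than the program.

\begin{theorem}[compression]\label{th_compression}
	Let $Q$ and all tiles of $\Tl$ have degree at most $d$, over a signature of weight $N$. Assume $N,d\ge2$ and put $z=Nd$. Suppose that one copy of $Q$, together with some family of tiles from $\Tl$, is solvable. Then
	\begin{enumerate}
		\item there is such a family with $2^{O(N\log z)}$ members;
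		\item there is a program over $\Tl$ of size $z^{O(\log z)}$ with a result $t$ such that $\{t,Q\}$ is solvable.
	\end{enumerate}
	The implied constants are absolute.
\end{theorem}

We first connect this theorem with grammars, and then prove it in Sections \ref{ssec_tensors}--\ref{ssec_programs}.

\subsection{From Fusion Grammars to Tiles}

Let $(FG,X)$ be an input of MEM. We may assume $V_X\neq\emptyset$. A \emph{completion} of $X$ is a connected hypergraph $X'$ obtained by adding at most $|V_X|$ marker and connector hyperedges to $X$, at least one of them a marker.

\begin{construction}\label{con_tiles}
	Fix a completion $X'$. A \emph{decoration} of a component of $Z$ consists of the following data.
	\begin{enumerate}
		\item Each vertex gets a colour, which is a vertex of $X$ or \emph{white}.
		\item Each hyperedge gets one of three roles.
		\begin{itemize}
			\item It may be \emph{fused} if its label is a fusion label or the complement of one.
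			\item It may be \emph{visible}. It is then assigned a hyperedge of $X'$ with the same label, whose attachment must equal the word of colours of its own attachment.
			\item It may be \emph{idle} if all its attachment vertices are white, or if it is a marker or a connector and none of them is white.
		\end{itemize}
		\item Some positions of fused hyperedges at non-white vertices are marked \emph{in} or \emph{out}. Each vertex has at most one out-position. A non-white vertex that has none is a \emph{root}.
	\end{enumerate}
	A decorated component gives a tile. The sort $(A,\gamma,I,J)$, where $A\in F$ and $\gamma$ is a word of colours, has forward wires $I$ and backward wires $J$.
	\begin{itemize}
		\item A fused $A$-hyperedge with colours $\gamma$, out-positions $I$ and in-positions $J$ is a positive port of this sort.
		\item A fused $\overline{A}$-hyperedge with colours $\gamma$, in-positions $I$ and out-positions $J$ is a negative port of this sort.
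		\item A visible hyperedge assigned to $e\in E_{X'}$ is a positive port of a sort $e$ without wires. A root of colour $v$ is a positive port of a sort $v$ without wires.
		\item The transfer map sends an in-position at a vertex $u$ to the out-position of $u$, or to $\bot$ if $u$ is a root.
	\end{itemize}
	Let $\Tl$ be the set of these tiles. Let $Q$ have one negative port of each sort $e\in E_{X'}$ and of each sort $v\in V_X$.
\end{construction}

\begin{lemma}\label{lem_reduction}
	$X\in L(FG)$ if and only if, for some completion, $Q$ together with some family of tiles from $\Tl$ is solvable. A solvable family with $m$ tiles from $\Tl$ gives a derivation from $m$ copies of components of $Z$.
\end{lemma}
\begin{proof}
	Let $Y$ be a component as in Proposition \ref{prop_nf} that witnesses $X\in L(FG)$. It contains a completion $X'$: at most $|V_X|-1$ hyperedges make $X$ connected, and one more supplies a marker. Colour each vertex of $Z'$ by the vertex of $Y$ that it becomes, and white if there is none. The hyperedges of $X'$ are visible, those in $P$ are fused, and the others are idle. Each non-white colour class is a connected component of the identification graph. Choose a spanning tree in it and orient the tree towards one vertex. For each tree edge, mark the position at its tail \emph{out} and the position at its head \emph{in}. Then $P$ and the evident pairs with $Q$ form a complete acyclic gluing.

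	Conversely, take a complete acyclic gluing and perform the corresponding fusions on the underlying components. Only vertices of equal colour are identified. By acyclicity, following out-positions leads from any non-white vertex to a root, along edges of the identification graph. The ports of $Q$ ensure that each $v\in V_X$ is the colour of exactly one root. Hence each non-white colour class becomes a single vertex. Likewise, the visible hyperedges form exactly $X'$. Any other hyperedge attached to a non-white vertex is a marker or a connector with no white vertex. So the non-white vertices span a connected component $Y\supseteq X'$ with $\rem_{\Mk\cup\Cn}(Y)=X$.
\end{proof}

\begin{remark}\label{rem_sizes}
	Let $n=|X|$ and let $r$ be the largest type in $FG$. Then $N\le|F|\,(6(n+1))^r+2n$, and all degrees are at most $\max(|Z|,2n)$. Both $N$ and the time needed to list $\Tl$ are at most exponential in the length of the input. They are polynomial in $n$ when $FG$ is fixed.
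\end{remark}

\subsection{Tiles as Tensors}\label{ssec_tensors}

We use the standard tensor calculus of super vector spaces $V=V_0\oplus V_1$, in which transposing two odd factors changes the sign. Contraction diagrams have well-defined values, and a closed loop carrying $V$ has the value $\dim V_0-\dim V_1$. The notation $\CC^{k|k}$ means that $\dim V_0=\dim V_1=k$.

Let $\Lambda=\CC[\theta]/(\theta^2)$ with $\theta$ odd. This is a supercommutative algebra on $\CC^{1|1}$. Define $\varepsilon:\Lambda\to\CC$ by $\varepsilon(1)=1$ and $\varepsilon(\theta)=0$. For a sort $\sigma$, let $V_\sigma$ be the tensor product of one $\Lambda$ for each forward wire and one $\Lambda^*$ for each backward wire. A positive port carries $V_\sigma$, and a negative port carries $V_\sigma^*$.

A tile $t$ defines an even linear map $\bigotimes_{\text{inputs}}\Lambda\to\bigotimes_{\text{outputs}}\Lambda$. At each output, it places the product of the inputs transferred to that output, the empty product being $1$. It applies $\varepsilon$ to the inputs transferred to $\bot$. We regard this map as an even tensor $[t]$ with one factor for each port. Since $\bigoplus_\sigma V_\sigma$ is a direct summand of $V=\CC^{N|N}$, we may also regard each factor of $[t]$ as lying in $V$ or $V^*$.

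\begin{lemma}\label{lem_value}
	Let $\pi$ be a bijection between the positive and the negative ports of a family of tiles. Contracting their tensors along $\pi$ gives $1$ if $\pi$ is a complete acyclic gluing, and $0$ otherwise.
\end{lemma}
\begin{proof}
	If $\pi$ pairs ports of different sorts, the contraction is $0$. Otherwise, the joins form a directed graph in which each join has at most one successor. A join without a predecessor carries $1\in\Lambda$. It can be deleted without changing the value, because $1$ is the unit and $\varepsilon(1)=1$. Repeated deletion leaves exactly the cycles. Each cycle is then a closed loop carrying $\Lambda$, whose value is $1-1=0$.
\end{proof}

Let $R$ be the free supercommutative algebra on $\bigoplus_\sigma(V_\sigma\oplus V_\sigma^*)$, and let $p_t\in R$ be the image of $[t]$. The element $p_t$ is even and has degree $\deg t$, so these elements commute. The sum of contractions over all perfect matchings of the factors of a tensor is invariant under signed permutations of the factors. It therefore defines a linear map $\Ev:R\to\CC$. By Lemma \ref{lem_value}, $\Ev(p_{t_1}\dotsm p_{t_m})$ counts complete acyclic gluings. Since $R$ has $2N$ generators, we obtain
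\begin{equation}\label{eq_R}
	\{t_1,\dotsc,t_m\}\text{ is solvable}\iff\Ev(p_{t_1}\dotsm p_{t_m})\neq0,
	\qquad\qquad \dim R_{\le D}\le(D+1)^{2N},
\end{equation}
where $R_{\le D}$ is the part of degree at most $D$.

\begin{lemma}\label{lem_few}
	Let $\{Q,t_1,\dotsc,t_m\}$ be solvable, with $\deg t_i\le d$. Then there is a solvable family made of $Q$ and at most $m$ copies of the tiles $t_i$, in which at most $2N\log(md+1)$ different $t_i$ occur.
\end{lemma}
\begin{proof}
	For $\mu\in\mathbb{N}^m$, write $p^\mu=\prod_i p_{t_i}^{\mu_i}$. Take the least $\mu$, in the degree-lexicographic order, with $\Ev(p_Qp^\mu)\neq0$. Then $\sum_i\mu_i\le m$. Suppose that $\mu$ has $s$ non-zero entries and that $2^s>(md+1)^{2N}$. The $2^s$ products $p^\alpha$ with $\alpha\in\{0,1\}^m$ and $\alpha\le\mu$ coordinatewise lie in $R_{\le md}$, so they are linearly dependent. Hence one such $p^\alpha$ is a combination of products $p^\beta$ with $\beta$ preceding $\alpha$. Multiplying by $p_Qp^{\mu-\alpha}$ and applying $\Ev$ contradicts the choice of $\mu$.
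\end{proof}

\subsection{The Bisection Lemma}

Our next aim is to re-glue a solvable family so that few pairs run between two halves of it. The statement behind this does not mention tiles or sorts.

\begin{definition}
	Take $\nu\ge1$ positive and $\nu$ negative ports. Partition them into sets $B_1,B_1',\dotsc,B_q,B_q'$, some possibly empty, with $|B_j|+|B_j'|\le d$. We call $(B_j,B_j')$ a \emph{couple}. A \emph{half} $S$ is obtained by choosing one set from each couple and taking the union. Its complement is $\bar S$. A bijection between the positive and the negative ports is \emph{$w$-narrow} if, for some half $S$, at most $w$ of its pairs join $S$ to $\bar S$.
\end{definition}

Let $V=\CC^{k|k}$ with $k\ge1$. A \emph{tensor space of length $j$} is a tensor product of $j$ factors, each $V$ or $V^*$. Let $M=\End(V^{\otimes\nu})$, viewed as a tensor space with one factor for each port, and let $M_S$ be the product of the factors in $S$. After numbering the ports, a bijection $\pi$ is an element of the symmetric group $S_\nu$. It gives a signed permutation operator $[\pi]\in M$.

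\begin{lemma}[bisection]\label{lem_bisection}
	For $V=\CC^{N|N}$, every $[\pi]$ is a linear combination of operators $[\pi']$ with $\pi'$ being $w$-narrow, where $w=258N^3d\lceil\log(2\nu Nd)\rceil$.
\end{lemma}

We first prove an analogue for the compact group $\Gamma=U(k)\times U(k)$ acting on $V_0\oplus V_1$. This group preserves parities, so the sign rule plays no role here. It contains the parity operator, so its invariant vectors are even.

\begin{lemma}\label{lem_even}
	Let $\ell=\lceil\log(2\nu kd)\rceil$. The space $M^\Gamma$ of invariants is spanned by the contractions over $W$ of $y'\otimes y''$, where $S$ is a half, $W$ is a tensor space of length at most $256k^3d\ell$, and
	$$y'\in(M_S\otimes W)^\Gamma,\qquad y''\in(W^*\otimes M_{\bar S})^\Gamma .$$
\end{lemma}
\begin{proof}
	Put $s=32k^2\ell$. For $g\in\Gamma$, regarded as a $2k\times2k$ matrix, let $g_S$ denote its action on the factors in $S$. Define
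	$$
	\varphi(g)=\left|\det\frac{1+g+\dotsb+g^{2d-1}}{2d}\right|^{2s},
	\qquad
	\Theta=2^{-q}\sum_S\int_\Gamma\varphi(g)\,g_S\,dg .
	$$
	The sum runs over the $2^q$ choices of a half, and $dg$ is the Haar probability measure.

	\emph{The image of $\Theta$.} Since $\varphi$ is a class function, each $\int\varphi(g)g_S\,dg$ commutes with $\Gamma$ and acts by a scalar on each isotypic component of $M_S$. Moreover, $\varphi$ is a polynomial of degree at most $8kds=256k^3d\ell$ in the entries of $g$ and their conjugates. By Schur orthogonality, the scalar vanishes unless the corresponding irreducible representation is a direct summand of a tensor space $W$ of at most this length. An invariant in the product of such an isotypic component with $M_{\bar S}$ is a sum of contractions over the irreducible representation, and hence over $W$. So $\Theta(M^\Gamma)$ lies in the claimed span. It remains to prove that $\langle y,\Theta y\rangle>0$ for every unit vector $y\in M^\Gamma$, since then $\Theta(M^\Gamma)=M^\Gamma$.

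	\emph{Averaging over halves.} Write $g=\exp(iA)$, with $A$ Hermitian and block-diagonal, and with operator norm $\|A\|\le\pi$. Let $A_B$ be the infinitesimal action of $A$ on the factors in a set $B$ of ports. These operators are Hermitian and commute, and $\|A_B\|\le|B|\,\|A\|$. Invariance gives $(A_S+A_{\bar S})y=0$, so $g_Sy=\exp\bigl(i(A_S-A_{\bar S})/2\bigr)y$. Therefore $\langle y,\Theta y\rangle=\int\varphi(g)h(g)\,dg$, where
	$$
	h(g)=2^{-q}\sum_S\langle y,g_Sy\rangle=\Bigl\langle y,\ \prod_{j=1}^q\cos\frac{A_{B_j}-A_{B_j'}}{2}\ y\Bigr\rangle .
	$$
	The function $h$ is real and $|h|\le1$. If $\|A\|\le\pi/d$, every factor is positive semidefinite, so $h\ge0$. If $\|A\|\le1/\nu$, the norms of the arguments of the cosines sum to at most $1$, so $h\ge1/2$.

	\emph{Estimating the integral.} An eigenvalue $e^{i\vartheta}$ of $g$, with $|\vartheta|\le\pi$, contributes the factor $D(\vartheta)^{2s}$ to $\varphi$, where
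	$$
	D(\vartheta)=\frac{|\sin d\vartheta|}{2d\,|\sin(\vartheta/2)|},
	\qquad
	1-\frac{(d\vartheta)^2}{2}\le D(\vartheta)\le\min\Bigl(1,\frac{\pi}{2d|\vartheta|}\Bigr).
	$$
	Thus $\varphi\le4^{-s}$ when $\|A\|>\pi/d$. Put $\delta=1/(2\nu kds)$. When $\|A\|\le\delta$, we have $\varphi\ge1-2ksd^2\delta^2\ge1/2$ and $h\ge1/2$. This region contains the ball $\|g-1\|\le\delta/2$. The group $\Gamma$ lies in the unit ball of a real normed space of dimension $4k^2$, so the usual volume argument covers it by at most $(6/\delta)^{4k^2}$ translates of this ball. Consequently,
	$$
	\langle y,\Theta y\rangle\ge\tfrac14\,(12\nu kds)^{-4k^2}-4^{-s}.
	$$
	Finally, $\log(12\nu kds)\le9+4\ell\le13\ell$ and $2+52k^2\ell<2s$. So the right-hand side is positive.
\end{proof}

We now pass from $\Gamma$ to the Lie superalgebra $\g=\mathfrak{gl}(V)$. Its even part $\g_0$ has the same invariants as $\Gamma$ in tensor spaces. We need the following classical facts.

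\begin{proposition}[Sergeev \cite{Ser85}, Berele and Regev \cite{BR87}]\label{prop_sergeev}
	Let $V=\CC^{k|k}$.
	\begin{enumerate}
		\item The image of $\CC[S_\nu]$ in $\End(V^{\otimes\nu})$ is the algebra of $\g$-endomorphisms. The kernel $I_k$ is the sum of the matrix blocks of $\CC[S_\nu]$ whose Young diagrams contain the $(k+1)\times(k+1)$ square.
		\item Let $c\in\CC[S_{k^2}]$ be a primitive idempotent in the block of the $k\times k$ square. Then $\Sq=cV^{\otimes k^2}$ is an irreducible $\g$-module with the character $\prod_{i,j=1}^k(x_i+y_j)$, where the $x_i$ and $y_j$ correspond to $V_0$ and $V_1$. In particular, $\dim\Sq=2^{k^2}$ and $\Sq\cap V_0^{\otimes k^2}$ is one-dimensional.
	\end{enumerate}
\end{proposition}

The identity matrix acts on a tensor space as the number of factors $V$ minus the number of factors $V^*$. Together with the first fact, this shows that every even $\g$-map between tensor spaces is a linear combination of maps given by matchings of the factors.

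\begin{lemma}\label{lem_free}
	There is a $\Gamma$-invariant $e\in\End(\Sq)$ with the following property. For every $\g$-module $M'$ and every even $\g_0$-invariant $y\in M'$, there is exactly one even $\g$-map $\End(\Sq)\to M'$ that sends $e$ to $y$.
\end{lemma}
\begin{proof}
	Write $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_{-1}$ maps $V_0$ to $V_1$ and $\g_1$ maps $V_1$ to $V_0$. Grade $\Sq$ by the number of odd tensor factors. Let $\omega$ span the part of degree $0$, and let $\omega^*\in\Sq^*$ extract the coefficient of $\omega$. Then $e=\omega\otimes\omega^*$ is $\Gamma$-invariant, $\g_1\omega=0$ and $\g_{-1}\omega^*=0$.

	By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $\Sq=U(\g_{-1})\omega$. So the submodule generated by $e$ contains $\Sq\otimes\omega^*$. Whenever it contains $\Sq\otimes\xi$, it contains $\Sq\otimes x\xi$ for all $x\in\g$. As $\Sq^*$ is irreducible, this submodule is the whole of $\End(\Sq)$. Hence the induced module $U(\g)\otimes_{U(\g_0)}\CC$ maps onto $\End(\Sq)$, with $1\otimes1\mapsto e$. Both modules have dimension $2^{2k^2}$, so the map is an isomorphism. The claim is now the universal property of an induced module.
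\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bisection}]
	Let $\mathcal{N}\subseteq\CC[S_\nu]$ be the span of the $w$-narrow bijections, and put $I_0=\CC[S_\nu]$. It suffices to prove $I_{k-1}\subseteq\mathcal{N}+I_k$ for $1\le k\le N$, because then $\CC[S_\nu]=\mathcal{N}+I_N$.

	Fix $k$ and work with $V=\CC^{k|k}$. If $\nu<k^2$, then $I_{k-1}=0$. Otherwise, by the branching rule, $I_{k-1}$ is spanned by the elements $\sigma c\tau$ with $\sigma,\tau\in S_\nu$. Let $C=\End(V^{\otimes k^2})$, a tensor space of length $2k^2$. The map $x\mapsto cxc$ is a $\g$-projection of $C$ onto $\End(\Sq)$. Consider the $\g$-map
	$$\Phi:\End(\Sq)\to M,\qquad \Phi(x)=[\sigma](x\otimes\mathrm{id})[\tau].$$
	We must express $\Phi(c)=[\sigma c\tau]$ through narrow bijections.

	By Lemma \ref{lem_even}, the invariant $\Phi(e)$ is a sum of contractions $\kappa_j(y_j'\otimes y_j'')$, for halves $S_j$ and tensor spaces $W_j$ of length at most $256k^3d\ell$. Lemma \ref{lem_free} provides $\g$-maps
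	$$
	\Phi_j':\End(\Sq)\to M_{S_j}\otimes W_j,\qquad
	\Phi_j'':\End(\Sq)\to W_j^*\otimes M_{\bar S_j},\qquad
	\Delta:\End(\Sq)\to\End(\Sq)\otimes\End(\Sq)
	$$
	that send $e$ to $y_j'$, $y_j''$ and $e\otimes e$ respectively. By its uniqueness clause,
	$$\Phi=\sum_j\kappa_j\circ(\Phi_j'\otimes\Phi_j'')\circ\Delta .$$
	Evaluate this identity at the $\g$-invariant element $c$. Extend $\Phi_j'$ and $\Phi_j''$ to $C$ by means of the projection. These maps and the invariant $\Delta(c)\in C\otimes C$ are linear combinations of matchings. A composite of such matchings is $0$ if it has a closed loop, and is some $[\pi']$ otherwise. A pair of $\pi'$ that leaves $S_j$ must exit the matching chosen for $\Phi_j'$ through a factor of $W_j$ or of $C$. Different pairs exit through different factors. So there are at most $256k^3d\ell+2k^2\le w$ such pairs.
\end{proof}

\subsection{Short Programs and the Upper Bounds}\label{ssec_programs}

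Consider a solvable family made of $Q$ and $m\ge2$ further tiles, all of degree at most $d$. A \emph{cluster} is a subfamily of the $m$ tiles with an acyclic gluing. We identify it with the tile that it produces. A \emph{clustering} is a partition of the $m$ tiles into clusters which, together with $Q$, form a solvable family. By Remark \ref{rem_stages}, there is a clustering with a single cluster, of degree at most $d$.

\begin{lemma}\label{lem_split}
	Let $w=C_0N^3d\log(mNd)$, where $C_0$ is a suitable absolute constant. In any clustering, a cluster of degree $b$ with $a\ge2$ tiles can be replaced by two clusters of degree at most $b+w$, with $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$ tiles. The other clusters are unchanged.
\end{lemma}
\begin{proof}
	By Remark \ref{rem_stages}, $Q$ and the other clusters produce a tile $Q'$ of degree at most $b$ which is solvable together with the $a$ tiles. This family has at most $2md$ ports. If it has none, the claim is trivial. Otherwise, group the $a$ tiles two by two into couples. Couple a possible leftover tile, and each single port of $Q'$, with the empty set. Every couple has at most $2d$ ports.

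	The contraction in Lemma \ref{lem_value} is a linear function of $[\pi]$, and it is non-zero for some $\pi$. By Lemma \ref{lem_bisection}, it is non-zero for some $w$-narrow $\pi'$, which is therefore a complete acyclic gluing. The corresponding half divides the $a$ tiles as required. Glue each part by the pairs of $\pi'$ internal to it. In each part, at most $w$ ports are paired with the other part and at most $b$ are paired with $Q'$. Remark \ref{rem_stages} shows that we have a clustering again.
\end{proof}

The increase of the degree does not depend on $b$. Hence repeated halving increases it only additively.

\begin{proof}[Proof of Theorem \ref{th_compression}]
	\emph{Part 1.} Take a solvable family with the least possible number $m$ of tiles from $\Tl$. We may assume $m\ge2$. Put $J=\lceil\log m\rceil$.

	Fix $i\in\{0,\dotsc,m\}$. Starting from the single cluster, we maintain a left group of clusters, one current cluster and a right group. The left group will have at most $i$ tiles, and at least $i$ together with the current cluster. Split the current cluster by Lemma \ref{lem_split}. One of its parts can be moved to the left or to the right so that this condition is kept, with the other part becoming current. After at most $J$ splittings, the current cluster has one tile. So some $J+1$ or fewer clusters, each of degree at most $d+Jw$, contain exactly $i$ tiles. Let $u_i$ be the product of their elements $p_t$. It lies in $R_{\le D}$ with $D=(J+1)(d+Jw)$. Let $v_i$ be the product of $p_Q$ and the elements of the remaining clusters, which contain $m-i$ tiles.

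	By (\ref{eq_R}), $\Ev(u_iv_i)\neq0$. For $j<i$, we have $\Ev(u_jv_i)=0$, since otherwise there would be a solvable family with $j+m-i<m$ tiles from $\Tl$. Hence $u_0,\dotsc,u_m$ are linearly independent, and $m+1\le(D+1)^{2N}$. As $D\le(z\log m)^{O(1)}$, this gives $\log m=O(N\log(z\log m))$. Therefore $\log m=O(N\log z)$.

	\emph{Part 2.} Let $c(h,b)$ be the least number with the following property. Whenever a tile $Q'$ and at most $2^{2^h}$ further tiles, all of degree at most $b$, form a solvable family, there is a program over these further tiles, of size at most $c(h,b)$, with a result $t$ such that $\deg t\le\deg Q'$ and $\{t,Q'\}$ is solvable. Gluing the tiles directly gives $c(0,b)=O(b)$. For $h\ge1$, we proceed in four steps.
	\begin{enumerate}
		\item Perform $2^{h-1}$ rounds, in each of which Lemma \ref{lem_split} is applied to all clusters with more than one tile. We get at most $2^{2^{h-1}}$ clusters, each with at most $2^{2^{h-1}}$ tiles and of degree at most
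		$$b'=b+2^{h-1}C_0N^3b\,(2^h+\log(Nb)).$$
		\item Treat the clusters one at a time. The other members of the current family produce a tile of degree at most $b'$ which is solvable together with the tiles of the chosen cluster. So the cluster can be replaced by the result of a program of size at most $c(h-1,b')$. The degree stays at most $b'$ and the family stays solvable.
		\item By Lemma \ref{lem_few}, we may assume that at most $s=2N(2^h+\log(b'+1))$ different results occur. The number of tiles does not increase.
		\item Apply the definition of $c(h-1,b')$ to this family. This gives a program over at most $s$ results. Prefix it with the programs that compute them.
	\end{enumerate}
	Thus $c(h,b)\le(s+1)\,c(h-1,b')$.

	By Part 1, we can start the recursion with $b=d$ and $h=O(\log z)$. As long as $\log b\le z$, both $b'/b$ and $s+1$ are at most $z^{O(1)}$. Over $O(\log z)$ levels, $b$ then stays below $z^{O(\log z)}$. This preserves the condition $\log b\le z$ once $z$ exceeds an absolute constant, which we may assume by increasing $d$. The resulting program has size $z^{O(\log z)}$.
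\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th_uniform} and of Theorem \ref{th_fixed}(1)]
	Guess a completion of $X$ and build $\Tl$ and $Q$ by Construction \ref{con_tiles}. Guess a program of size $z^{O(\log z)}$ and evaluate it. Then guess and check a complete acyclic gluing of its result with $Q$. The procedure is sound by Remark \ref{rem_stages} and Lemma \ref{lem_reduction}. It is complete by that lemma and Theorem \ref{th_compression}.

	By Remark \ref{rem_sizes}, $\log z$ is polynomial in the length of the input, so the running time is exponential. For a fixed grammar, $z=n^{O(1)}$, and the time is $n^{O(\log n)}$. The bound on the number of copies follows from Theorem \ref{th_compression}(1) and Lemma \ref{lem_reduction}.
\end{proof}

In particular, every fusion grammar is bounded, with $f_\Mk(n),f_\Cn(n)=2^{n^{O(1)}}$.

\subsection{Polynomially Many Markers and Connectors}\label{ssec_np}

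If all markers and connectors can be guessed, counting is enough. The encoding in \cite{Psh23} records a set of evidence paths at each position, which takes exponentially many labels. We use edge-disjoint paths instead.

\begin{proof}[Proof of Theorem \ref{th_fixed}(2)]
	Fix the grammar. Given $X$, guess a connected hypergraph $Y$ with $\rem_{\Mk\cup\Cn}(Y)=X$ that contains a marker and respects the bounds. We must check that $Y$ is a component of a derivable hypergraph.

	Suppose that it is. For each $v\in V_Y$, take a minimal tree in the identification graph that contains all those vertices of $Z'$ which become $v$ and are attached to hyperedges of $Y$. Call a vertex of this tree \emph{named} if it is such a vertex or has degree at least $3$. The unnamed vertices have degree $2$. Suppressing them leaves a forest $G$ of size $O(|Y|)$, with one tree for each $v\in V_Y$. Guess $G$, an orientation of it, and the node of $G$ at each position of each hyperedge of $Y$. For a position attached to $v$, this node must lie in the tree of $v$.

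	Now use Construction \ref{con_tiles} with $X'=Y$ and with the following changes.
	\begin{itemize}
		\item An idle hyperedge must have only white vertices.
		\item Names replace roots. A vertex of colour $v$ may be named by a node of the tree of $v$, and $Q$ demands each name exactly once. Visible hyperedges are attached to vertices with the guessed names.
		\item Every marked position carries an arc of $G$, which is recorded in the sort. A vertex named $x$ has one out-position for each arc leaving $x$, one in-position for each arc entering $x$, and no other marks. An unnamed vertex has either no marks, or one in-position and one out-position carrying the same arc.
		\item Transfer maps are ignored.
	\end{itemize}
	A derivation of $Y$ yields a complete gluing for the right guess. Conversely, in any complete gluing, the joins carrying an arc $xy$ form a path from the vertex named $x$ to the vertex named $y$, and possibly some cycles. So all named vertices of one colour are identified, while different colours stay apart. The visible hyperedges then form $Y$. No other hyperedge is attached to $Y$, because idle hyperedges are white.

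	A complete gluing exists exactly when each sort has equally many positive and negative ports. There are polynomially many sorts and tiles, so this is an integer linear program of polynomial size. Its solvability is in NP \cite{Pap81}. Grammars without markers and connectors are covered by Remark \ref{rem_free}.
\end{proof}

\section{Expressive Power of Fusion Grammars}\label{sec_power}

We now show that fusion grammars can simulate nondeterministic machines.

\begin{definition}
	Let $\mathcal{R}$ be a finite set of labels. An \emph{ordered structure} over $\mathcal{R}$ is, up to isomorphism, a hypergraph with vertices $0,\dotsc,n-1$, where $n\ge2$. Its hyperedges are $\mn(0)$, $\mx(n-1)$, $\suc(i,i+1)$ for $0\le i<n-1$, and some hyperedges labelled in $\mathcal{R}$. No two hyperedges have the same label and attachment.
\end{definition}

\begin{theorem}\label{th_capture}
	An isomorphism-closed class $\mathcal{L}$ of ordered structures over $\mathcal{R}$ is in NP if and only if it is the class of ordered structures generated by some polynomially bounded fusion grammar. The grammar can be chosen so that removing the bounds does not change this class.
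\end{theorem}

\subsection{Dominoes and Moves}

A \emph{domino} is a unit square with a colour on each side. We use the standard encoding of computations by tilings (see, e.g., \cite{vEB97}). From a nondeterministic one-tape Turing machine, one computes in polynomial time a set of dominoes and three \emph{border colours} with the following property. Suppose that $K-2$ bounds both the length of an input $u$ and the running time on $u$. Then $u$ is accepted if and only if the $K\times K$ square has a tiling in which adjacent sides agree, the bottom side spells $u$ followed by blanks, and the left, right and top sides have their border colours.

Let $K=n^k$. We write a column $p$ and a row $q$ with $k$ digits in base $n$ each, the least significant digit first. We visit the cells row by row, so that the $2k$-digit number $pq$ increases by one at each step. Let $\lambda$ be the left border colour.

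\begin{definition}
	A \emph{move} puts a domino with left, right, bottom and top colours $l,r,b,t$ on a cell $(p,q)$. It consumes and produces \emph{tokens} as follows.
	\begin{itemize}
		\item It consumes $H_l(p,q)$. If $q>0$, it also consumes $U_b(p,q)$.
		\item If $q<K-1$, it produces $U_t(p,q+1)$. Otherwise, $t$ must be the top border colour.
		\item If $p<K-1$, it produces $H_r(p+1,q)$. Otherwise, $r$ must be the right border colour, and the move produces $H_\lambda(0,q+1)$ unless $q=K-1$.
	\end{itemize}
	A family of moves is \emph{balanced} if every token is consumed as often as it is produced, where one \emph{start token} $H_\lambda(0,0)$ counts as produced.
\end{definition}

\begin{lemma}\label{lem_moves}
	The balanced families are exactly the tilings with the prescribed left, right and top borders.
\end{lemma}
\begin{proof}
	Each move consumes one $H$-token of its own cell. The first cell receives only the start token. Any other cell receives one $H$-token from each move on the previous cell. By induction, a balanced family has exactly one move on each cell. The balance of $H$-tokens and of $U$-tokens then says precisely that horizontal and vertical neighbours agree and that the left border is correct. The converse is immediate.
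\end{proof}

In the grammars below, a token name is a fusion label and its digits are attachment vertices. A produced token is a hyperedge with this label, and a consumed token is a hyperedge with the complementary label.

\subsection{NEXPTIME-Hardness}\label{ssec_hardness}

\begin{proof}[Proof of the lower bound in Theorem \ref{th_uniform}]
	Take a problem in NEXPTIME and an instance of it. Build a machine that writes this instance on the empty tape and then solves it, within $2^k-2$ steps, where $k\ge2$ is polynomial in the instance. Use the dominoes of this machine and $n=2$.

	Every column matches one of the patterns $1^i0{*}\dotsm{*}$ with $0\le i<k$, or $1^k$. Every row matches one of the patterns $1^i0{*}\dotsm{*}$ or $0^i1{*}\dotsm{*}$ with $1\le i<k$, or $0^k$, or $1^k$. A pair of patterns determines all the case distinctions in a move. It also determines the digits of the produced tokens, each of which is a constant or a copied star.

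	For each pair of patterns and each domino allowed there, form a component of $Z$. In row $0$, only dominoes with a blank bottom side are allowed. The component has two vertices $o_0,o_1$ for the constant digits, one vertex for each star, and the tokens of the move as hyperedges. Every token is attached to $o_0,o_1$ at two additional positions. The component is connected, since its consumed $H$-token meets all its vertices. Add a \emph{start component} on $o_0,o_1$ with the start token and a terminal hyperedge $a(o_0,o_1)$. This grammar has polynomial size. Let $X$ be a single hyperedge $a(0,1)$ on two distinct vertices.

	Given a tiling with a blank bottom side, take the start component and one copy of a component for each move, and fuse equal tokens. Only vertices that stand for the same digit are identified. By induction along the $H$-tokens, every vertex is identified with $o_0$ or $o_1$ of the start component. The result is $X$.

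	Conversely, suppose that $X$ is a component of the result of a derivation. Call a copy \emph{active} if its vertices $o_0,o_1$ become $0,1$. All tokens of an active copy must be fused, as they are attached to $X$, and their partners belong to active copies. Exactly one start copy is active. Linked by $H$-tokens, the active copies therefore form one path beginning at the start copy, and possibly some cycles.

	Suppose that there is a cycle. Consider the most significant of the $2k$ digit positions that is changed by a copy on this cycle. A move changes a digit from $1$ to $0$ only if it also changes a more significant one. So this position only ever changes from $0$ to $1$, which is impossible on a cycle since $0\neq1$. Hence there is only the path. By induction along it, every digit is $0$ or $1$. The active copies thus form a balanced family of moves, and Lemma \ref{lem_moves} gives a tiling with a blank bottom side.
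\end{proof}

\subsection{Capturing NP}\label{ssec_capture}

When $n$ varies, a move has to consult the successor relation of the generated structure. A component that consumes a fact $\suc(x,y)$ and produces it again does not suffice, since it could be fused with itself and invent the fact. Connectors allow us to exclude this.

Let $\mathcal{L}$ be in NP, and let $r\ge1$ bound the types in $\mathcal{R}$. Encode an ordered structure with $n$ vertices by a word of length $n^r$ whose letters are subsets of $\mathcal{R}$. The position with digits $p_1\dotsc p_r$ holds those $A\in\mathcal{R}$ for which $A(p_1,\dotsc,p_{\type(A)})$ is a hyperedge and all later digits are $0$. Take a machine that accepts the codes of members of $\mathcal{L}$ in polynomial time. Choose $k>r$ such that $n^k-2$ bounds the running time and the length of the code for all $n\ge2$.

\begin{construction}\label{con_capture}
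	A \emph{guard} has a variable $o$, with the atom $\mn(o)$, and one variable $x$ for each of the $2k$ digits of a cell. For each such $x$, it contains one of the atoms $\mn(x)$, $\suc(x^-,x)$ and one of the atoms $\mx(x)$, $\suc(x,x^+)$. Here $x^-$ and $x^+$ are further variables, present only if used. A guard determines all the case distinctions in a move, and all the digits of the produced tokens are among its variables.

	For each $\rho\in\{\mn,\mx,\suc\}$, introduce fusion labels $C_\rho$ and $G_\rho$. Let $\vec x$ be a tuple of $\type(\rho)$ distinct vertices. The start hypergraph has the following components.
	\begin{enumerate}
		\item A \emph{source} for each $\rho$, with the hyperedges $\rho(\vec x)$ and $C_\rho(\vec x,x_1)$. The source for $\mn$ also has a marker and the start token, both attached only to $x_1$.
		\item A \emph{copier} for each $\rho$, with one more vertex $y$ and the hyperedges $\overline{C_\rho}(\vec x,y)$, $C_\rho(\vec x,y)$ and $G_\rho(\vec x)$.
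		\item A \emph{stopper} for each $\rho$, with the hyperedge $\overline{C_\rho}(\vec x,y)$.
		\item A \emph{move component} for each guard and each domino allowed under it. Its vertices are the variables. It has the tokens of the move, and a hyperedge $\overline{G_\rho}$ on the arguments of each $\rho$-atom of the guard.

		In row $0$, the bottom colour is restricted. It must be blank if some column digit after the $r$-th is non-zero. Otherwise, it must be a set of labels $A\in\mathcal{R}$ such that all column digits after the $\type(A)$-th are zero. For each $A$ in this set, the component also has the terminal hyperedge $A(p_1,\dotsc,p_{\type(A)})$, where the $p_i$ are the column variables.
	\end{enumerate}
	In addition, each component has one connector attached to all its vertices.
\end{construction}

\begin{lemma}\label{lem_sound}
	Every ordered structure generated by this grammar belongs to $\mathcal{L}$.
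\end{lemma}
\begin{proof}
	Let the structure be $\rem_{\Mk\cup\Cn}(Y)$. Because of the connectors, each copy of a component ends up entirely inside $Y$ or entirely outside it. Consider the copies inside $Y$. Their vertices become elements of the structure, and all their hyperedges with fusion labels are fused among themselves. There is exactly one source for each $\mn$-, $\mx$- or $\suc$-hyperedge of the structure.

	Linked by $C_\rho$, the copiers lie on paths that begin at sources, or on cycles. On a cycle, the vertices $y$ are identified with each other and with nothing else. They would form a vertex of $Y$ that meets no terminal hyperedge, which is impossible in an ordered structure. So every copier is linked to a source, and each of their hyperedges $G_\rho(\vec x)$ states a true fact about the structure.

	Therefore the guards of all move components are true, and these components are genuine moves. There is exactly one start token, so they form a balanced family. By Lemma \ref{lem_moves}, they give a tiling. The $\mathcal{R}$-hyperedges of $Y$ come from row $0$, so the bottom side spells the code of the structure followed by blanks. Hence the machine accepts this code.
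\end{proof}

\begin{lemma}\label{lem_complete}
	Every member of $\mathcal{L}$ with $n$ vertices is generated with one marker and $O(n^{2k})$ connectors.
\end{lemma}
\begin{proof}
	Take an accepting tiling and one move component for each cell. Take one source for each $\mn$-, $\mx$- or $\suc$-hyperedge. Follow it by a chain of copiers, one for each use of this fact in a guard, and then by a stopper. Every vertex of these $O(n^{2k})$ copies has an intended value in $\{0,\dotsc,n-1\}$. Fuse each $\overline{G_\rho}$ with its copier, fuse along the chains, and fuse equal tokens. No fusion labels remain, and only vertices of equal value are identified.

	Every vertex is identified with a vertex of a source, because every variable occurs in an atom of its guard. Exactly two source vertices have a given value $i$. They are identified through any move that has $i$ as a digit, since its guard queries both. So the result has exactly the vertices $0,\dotsc,n-1$. It is connected, and its terminal hyperedges form the given structure.
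\end{proof}

\begin{proof}[Proof of Theorem \ref{th_capture}]
	If $\mathcal{L}$ is in NP, Lemmas \ref{lem_sound} and \ref{lem_complete} show that Construction \ref{con_capture} defines $\mathcal{L}$, both with and without suitable polynomial bounds. The converse follows from Theorem \ref{th_fixed}(2), since ordered structures are recognisable in polynomial time.
\end{proof}

\section{Discussion and Conclusion}\label{sec_discussion}

Markers and connectors do not raise the complexity of the uniform membership problem: it is NEXPTIME-complete with them and without them. The conditions that they impose on a derivation have a linear representation of small dimension. This is what makes it possible to bisect a derivation and to reuse its parts.

For a fixed grammar, the natural remaining question is whether $n^{O(\log n)}$ can be replaced by a polynomial. The loss comes from the $O(\log z)$ levels of recursion in Theorem \ref{th_compression}, each of which multiplies the degrees and the number of different tiles by a polynomial. If programs of size $z^{O(1)}$ always exist, then Theorem \ref{th_capture} holds for all fusion grammars.

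Construction \ref{con_capture} relies on connectors. We do not know whether grammars without markers and connectors also define every NP class of ordered structures. A logical description of fusion languages on unordered hypergraphs remains open as well.

\begin{thebibliography}{99}

\bibitem{BR87} A.~Berele, A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \emph{Adv. Math.} 64 (1987), 118--175.

\bibitem{BCKN15} H.~L.~Bodlaender, M.~Cygan, S.~Kratsch, J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inform. and Comput.} 243 (2015), 86--111.

\bibitem{Cou18} K.~Coulembier. Tensor ideals, Deligne categories and invariant theory. \emph{Selecta Math.} 24 (2018), 4659--4710.

\bibitem{ES06} F.~Eisenbrand, G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.} 34 (2006), 564--568.

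\bibitem{EW20} F.~Eisenbrand, R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16 (2020), Article 5.

\bibitem{vEB97} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997, 331--363.

\bibitem{Fagin74} R.~Fagin. Generalized first-order spectra and polynomial-time recognizable sets. In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, 1974, 43--73.

\bibitem{FSS14} M.~A.~Forbes, R.~Saptharishi, A.~Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. In \emph{STOC 2014}.

\bibitem{HR19} R.~Hoberg, T.~Rothvoss. A Fourier-analytic approach for the discrepancy of random set systems. In \emph{SODA 2019}.

\bibitem{JMW26} A.~Je\.z, J.~Michaliszyn, P.~Witkowski. Finite satisfiability of two-variable logic with arbitrarily many successors. arXiv:2610.19943, 2026.

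\bibitem{Kac78} V.~G.~Kac. Representations of classical Lie superalgebras. In \emph{Differential Geometrical Methods in Mathematical Physics II}, Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem{KKL17} H.-J.~Kreowski, S.~Kuske, A.~Lye. Fusion grammars: a novel approach to the generation of graph languages. In \emph{ICGT 2017}, LNCS 10373, 90--105.

\bibitem{Pap81} C.~H.~Papadimitriou. On the complexity of integer programming. \emph{J. ACM} 28 (1981), 765--768.

\bibitem{Psh23} T.~Pshenitsyn. On decidability and expressive power of fusion grammars. arXiv:2309.00954, 2023.

\bibitem{Psh25} T.~Pshenitsyn. Complexity of decision problems for hyperedge replacement grammars. arXiv:2501.08082, 2025.

\bibitem{RS18} G.~Regts, B.~Sevenster. Mixed partition functions and exponentially bounded edge-connection rank. arXiv:1807.04494, 2018.

\bibitem{Ser85} A.~N.~Sergeev. The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$. \emph{Math. USSR Sbornik} 51 (1985), 419--427.

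\end{thebibliography}

\end{document}
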